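# Slow-Goldstone mode at arbitrary repulsion: a proof of order from quantum disorder for spinor bosons in a π flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order from quantum disorder (OFQD) has been predicted to turn a quadratic mode of spin-1/2 bosons in a π flux into a slow linear Goldstone mode. The prediction comes from adding a one-loop potential to the Bogoliubov Hamiltonian at weak coupling. Here we derive it from the many-body Hamiltonian, with error bounds, and extend it to any finite repulsion at low density. In the thermodynamic limit, we find the ground-state energy as a function of magnetization, accurately enough to prove the selection of the 90° coplanar state. In the Gross–Pitaevskii limit, we determine every low-lying eigenvalue. The spectrum consists of a quantum top and four linear branches, whose velocities have closed forms and obey $v_0^2=v_1^2+v_2^2+v_3^2$. The fluctuation-generated mode is not always slow: at fixed repulsion and vanishing density, the velocity ratios tend to $\sqrt3:1:1:1$.

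## 1 Introduction

Goldstone's theorem guarantees gapless modes when a continuous symmetry is broken, but it does not determine their velocities. If the classical ground states are more degenerate than symmetry requires, quantum fluctuations can even change the form of the dispersion. The usual outcome of this order from quantum disorder is a small gap [1].

Sun and Ye [2] found a different outcome for spin-1/2 bosons on a square lattice with π flux. They computed the Bogoliubov zero-point energy and found numerically that it selects a four-sublattice 90° coplanar state. Adding this energy to the quadratic Hamiltonian turned a quadratic mode into a slow linear one. They also applied this procedure to spin-orbit coupled bosons [3]. Earlier, Li, Natu, Paramekanti and Das Sarma [4] had shown perturbatively that opposite spins prefer opposite valleys, and had noted a logarithmic enhancement in two dimensions. These calculations assume weak coupling and do not estimate their errors.

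Rigorous results are available for dilute gases with one band minimum. They include the energy in the plane [5] and on three-dimensional lattices [6], and the two-dimensional Gross–Pitaevskii spectrum [7]. Degenerate minimizers were studied in the mean-field limit [8], where the slow velocity would vanish. To our knowledge, neither the selection nor the slow mode of [2] has been proved.

We prove both, in two steps. The first step gives the energy at fixed magnetization in the thermodynamic limit. It covers weak coupling at fixed filling, which is the regime of [2], and also arbitrary repulsion at low filling. The second step gives the whole low-lying spectrum in the two-dimensional Gross–Pitaevskii limit. The slow mode appears there in the exact eigenvalues, with a velocity containing all orders in the interaction.

The effective couplings come from a ladder sum, as in Schick's theory [9] and in magnets near saturation [10]. The proofs use coherent-state substitution [11], localization in the number of excitations [12], and completions of squares related to those in [13]. We also construct a non-Abelian version of the excitation map of [12], which separates the Goldstone modes from rigid rotations of the order parameter.

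## 2 The model and a controlled two-step OFQD analysis

We take $N$ bosons on an $L\times L$ torus, with $L$ even and filling $n=N/L^2$:

$$H=\mathcal K+\frac U2\sum_xn_x(n_x-1),\qquad \mathcal K=\sum_{x,y,\sigma}h_{xy}b^\dagger_{x\sigma}b_{y\sigma},\tag{1}$$

$$(h\psi)(x)=4\psi(x)-\sqrt2\sum_\pm\big[\psi(x\pm e_1)+(-1)^{x_1}\psi(x\pm e_2)\big].$$

Up to a choice of gauge and an energy shift, this is the model of [2] in units where the hopping is $t=\sqrt2$.

Fix an arbitrarily large number $A$ and assume $0<n,U\le A$. Constants $c,C>0$ depend only on $A$, and $x\asymp y$ means $cy\le x\le Cy$. We always take $nU$ sufficiently small, so that

$$\lambda=\frac1{8\pi}\ln\frac1{nU}$$

is large. The repulsion $U$ itself need not be small.

### 2.1 Two-body scattering in the two valleys

Divide the lattice into $2\times2$ cells, so that momenta are defined modulo π. Bloch functions have the form $L^{-1}e^{ik\cdot X}w(x)$, where $X$ is the cell position and $w\in\mathbb C^4$. The inner product on $\mathbb C^4$ is the average over the cell.

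The two hopping terms anticommute. There are therefore two doubly degenerate bands, $4\mp2\sqrt2(\cos^2k_1+\cos^2k_2)^{1/2}$. The lower one obeys $\epsilon_k=k^2+O(k^4)$ and $\epsilon_k\ge ck^2$. Its two zero modes, the valleys, are

$$u_1=u=(1,\,e^{-i\pi/4},\,e^{i\pi/4},\,i),\qquad u_2=\bar u$$

on the sites $(00,10,01,11)$. The lower-band eigenvectors can be chosen as $w_{k\alpha}=u_\alpha+O(|k|)$. Let $P_0$ project onto the span of $u_1,u_2$ in each cell, and let $\nabla$ be the difference between neighbouring cells. These facts give

$$\|\nabla\psi\|^2+\|(1-P_0)\psi\|^2\le C\langle\psi,h\psi\rangle.\tag{2}$$

The pointwise products $u^2,\bar u^2$ and $u\bar u=1$ are orthonormal. Hence the matrix

$$\Gamma=\sum_{\alpha,\beta}|u_\alpha u_\beta\rangle\langle u_\alpha u_\beta|$$

equals 1 on $u^2$ and $\bar u^2$, equals 2 on the constant function, and vanishes on the fourth direction. The factor 2 for intervalley pairs is the source of the OFQD.

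Given a cutoff $c/L\le\Lambda\le1$, call an eigenstate of $h$ *low* if its energy is at most $\Lambda^2$, and *high* otherwise. Let $\mathcal G$ be $(h_1+h_2)^{-1}$ restricted to pairs with (a) both particles high, or (b) at least one particle high. Let $D$ restrict a two-particle function to coinciding positions. The bubble $\Pi=D\mathcal GD^\dagger$ is a $4\times4$ matrix $\Pi(q)$ at each pair momentum $q$.

**Lemma.** Put $\lambda_\Lambda=(8\pi)^{-1}\ln\Lambda^{-2}$. In both cases,

$$\|\mathcal GD^\dagger\|\le C/\Lambda,\qquad \Pi(q)=\lambda_\Lambda\Gamma+O(1)\quad\text{for }|q|\le C\Lambda.\tag{3}$$

In case (a), also $\Pi(q)\le\lambda_\Lambda\Gamma+C$ for every $q$.

*Proof.* We have $\Pi(q)=L^{-2}\sum|ww'\rangle\langle ww'|/(\epsilon+\epsilon')$, summed over allowed pairs with $k+k'=q$. Terms involving the upper band contribute $O(1)$. Replacing $w_{k\alpha}$ by $u_\alpha$ costs at most $CL^{-2}\sum(|k|+|k'|)^{-1}=O(1)$. What remains is $\Gamma L^{-2}\sum(\epsilon_k+\epsilon_{k'})^{-1}$.

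At $q=0$ the scalar factor is $\lambda_\Lambda+O(1)$. For $|q|\le C\Lambda$ it changes by $O(1)$, because momenta $|k|\le C'\Lambda$ contribute $O(1)$ and elsewhere $\epsilon_{k'}=\epsilon_k(1+O(\Lambda/|k|))$. The bound for all $q$ follows from $4/(\epsilon+\epsilon')\le1/\epsilon+1/\epsilon'$. Finally, $\|\mathcal GD^\dagger\|^2\le CL^{-2}\sum_k(k^2+\Lambda^2)^{-2}\le C\Lambda^{-2}$. ∎

On the range of $\Gamma$, define $T_0=(U^{-1}+\lambda\Gamma)^{-1}$. Its eigenvalues $g,g'$ determine four couplings:

$$g=\frac U{1+U\lambda},\qquad g'=\frac U{1+2U\lambda},$$

$$G_0=g+g',\qquad G_1=G_2=g',\qquad G_3=g-g'=\lambda gg'.\tag{4}$$

Note that $0<G_3<G_1<G_0$.

For a field $\varphi=z_1u_1+z_2u_2$ with spinors $z_\alpha\in\mathbb C^2$, put $s_j=\sum_{\alpha\beta}z_\alpha^\dagger(\tau_j)_{\alpha\beta}z_\beta$. Here $\tau_0=1$ and $\tau_{1,2,3}$ are valley Pauli matrices. Then

$$\mathcal E(z):=\tfrac12\langle\varphi\otimes\varphi,T_0\,\varphi\otimes\varphi\rangle=\tfrac g2\big(|z_1|^4+|z_2|^4\big)+g'\big(|z_1|^2|z_2|^2+|z_1^\dagger z_2|^2\big)=\tfrac14\sum_{j=0}^3G_js_j^2.\tag{5}$$

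Mean-field theory corresponds to $\lambda=0$, where $G_3=0$ and $s_3$ is undetermined. The coplanar state has $\mathbf s=(s_1,s_2,s_3)=0$.

### 2.2 The quantum ground state: step 1

**Theorem 1.** Let $e(n,m)$ be any limit point, as $L\to\infty$, of the lowest energy per site at filling $n$ and magnetization $m=(N_\uparrow-N_\downarrow)/N$. Uniformly in $|m|\le1$,

$$\Big|e(n,m)-\frac{n^2}4\big(G_0+G_3m^2\big)\Big|\le Cn^2G_3\,\lambda^{-1/4}.\tag{6}$$

The error is small compared with the selection energy $n^2G_3$, even when $G_3\ll G_0$. The ground state therefore has $|m|\le C\lambda^{-1/8}$. Appendix A also shows that it is locally coplanar, which excludes a mixture of ferromagnetic domains.

*Proof.* Put $\nu=ng$, so that $n^2G_3\asymp\nu^2\lambda$. Let $\mathcal N_+$ count the particles outside the zero modes of $h$. Appendix A proves that, if $\nu L^2\ge A^{-2}$, every state with the given $N$ and $m$ satisfies

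$$\langle H\rangle\ge\frac{L^2n^2}4(G_0+G_3m^2)+\frac c{L^2}\langle\mathcal N_+\rangle-CL^2\nu^2\lambda^{3/4}.\tag{7}$$

This gives the lower bound.

For the upper bound, take $z_1=\sqrt{n(1+m)/2}\,(1,0)$ and $z_2=\sqrt{n(1-m)/2}\,(0,1)$. Use case (a) with $\Lambda^2=nU$, and set $\Phi=T_0\,\varphi\otimes\varphi$ and $\eta=-\mathcal GD^\dagger\Phi$. Consider the pure Gaussian state with mean $\varphi$, anomalous covariance $\eta$, and normal covariance $\gamma\ge0$ given by $\gamma+\gamma^2=\eta\eta^\dagger$.

Its kinetic energy is at most $\operatorname{tr}h\eta\eta^\dagger=\frac12\langle\Phi,\Pi\Phi\rangle$. By (3), its depletion per site is at most $C\nu^2/(nU)\le Cn$. Wick's theorem then gives the interaction energy

$$\frac U2\|\varphi\otimes\varphi-\Pi\Phi\|^2+O(L^2\nu^2)=\frac{\|\Phi\|^2}{2U}+O(L^2\nu^2).$$

The total energy is thus at most $L^2[\mathcal E(z)+C\nu^2]$, and $\mathcal E(z)=\frac14n^2(G_0+G_3m^2)$.

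To fix the particle numbers, increase both condensate densities by an arbitrarily small amount. The number variances are $O(L^2)$, so both numbers exceed their targets with probability tending to one. All terms of $H$ are nonnegative, so removing particles cannot raise the lowest energy. ∎

### 2.3 The excitation spectrum and the slow-Goldstone mode: step 2

Define

$$v_j^2=nG_j,\qquad \omega_j(k)=\sqrt{v_j^2k^2+k^4},\qquad j=0,1,2,3.\tag{8}$$

Branch 0 is sound, branches 1 and 2 are the ordinary spin waves, and branch 3 is the slow mode.

In finite volume, rigid rotations of a coplanar structure form a quantum top, as in triangular antiferromagnets [14]. Its Hilbert space is $\mathcal H_{\rm top}=\bigoplus_SV_S\otimes V_S$, where $V_S$ has spin $S$ and $2S\equiv N \pmod 2$. The total spin acts on the first factor, and an angular momentum $\mathbf J$ acts on the second. With spin-singlet bosons $d_{kj}$, define

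$$H_{\rm eff}=\frac1{L^2}\sum_{j=1}^3G_jJ_j^2+\sum_{j=0}^3\ \sum_{0\ne k\in(2\pi/L)\mathbb Z^2}\omega_j(k)\,d^\dagger_{kj}d_{kj}.\tag{9}$$

Let $E_{\rm GS}$ be the lowest $N$-particle energy of $H$. The staggered magnetizations are $\mathbf M_a=N^{-1}\sum_x(-1)^{x_a}\mathbf S_x$ for $a=1,2$.

**Theorem 2.** Assume $Lv_3\ge A^{-1}$ and $Lv_0\le A$. Fix the total momentum, the total spin $S$ and $S^z$. In this sector, let $E_i$ and $E_i^{\rm eff}$ be the increasing eigenvalues of $H-E_{\rm GS}$ and $H_{\rm eff}$, counted with multiplicity. If either of them is at most $A/L^2$, then

$$|E_i-E_i^{\rm eff}|\le CN^{-1/100}L^{-2}.\tag{10}$$

Moreover, every unit vector $\Psi$ in the spectral subspace $H\le E_{\rm GS}+A/L^2$ has 90° coplanar order:

$$\big\|(\mathbf M_a\cdot\mathbf M_b-\tfrac18\delta_{ab})\Psi\big\|\le CN^{-1/100}.\tag{11}$$

The proof is in Appendix B. The hypotheses imply $N\asymp\lambda\asymp\ln L$, which is the two-dimensional Gross–Pitaevskii scaling. Since $A$ is arbitrary, the theorem allows arbitrarily small $v_3/v_1$, together with arbitrarily many momenta in the linear range $|k|\ll v_3$.

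For example, let $N$ be even and $k=(2\pi/L,0)$. The lowest singlet of momentum $k$ then has excitation energy $\omega_3(k)(1+o(1))$. Bogoliubov theory gives $k^2$, which is smaller by an arbitrarily large factor when $Lv_3$ is large.

### 2.4 From a slow mode to three equal spin-wave velocities

Equations (4) and (8) give

$$v_0^2=v_1^2+v_2^2+v_3^2,\qquad \frac{v_3^2}{v_1^2}=\frac{U\lambda}{1+U\lambda}.\tag{12}$$

With the hopping restored, $v_j^2=tnG_j/\sqrt2$ and $U\lambda\simeq\frac{U}{4\sqrt2\pi t}\ln\frac t{nU}$.

For $U\lambda\ll1$, the first three velocities agree at leading order with those of [2], and

$$v_3^2\simeq\frac{nU^2}{8\pi}\ln\frac t{nU}.$$

Reference [2] writes the selection energy as $\frac12B_{\rm SY}(\delta\phi)^2$, where $m=\cos2\phi$, and reports $B_{\rm SY}\sim[a+b\ln(U/t)](nU)^2/t$. The limiting profile in (6) has $B_{\rm SY}=2n^2G_3$ per site. This fixes $b=-1/(2\sqrt2\pi)$.

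At any fixed $U>0$, however, $U\lambda\to\infty$ as $n\to0$. Then $g\simeq2g'\simeq1/\lambda$, and

$$v_0:v_1:v_2:v_3\longrightarrow\sqrt3:1:1:1.\tag{13}$$

The top becomes spherical, and $H_{\rm eff}$ acquires an $SU(2)$ valley symmetry that the lattice model lacks. The one-loop formula, in which $v_3/v_1$ grows without bound, misses this saturation.

## 3 Implications for cold-atom and photonic experiments

Density and spin Bragg spectroscopy can measure the velocities. The first relation in (12) has no adjustable parameter, and the second measures $U\lambda$. Lowering the filling at fixed $U/t$ should bring the slow branch towards the other two spin branches, logarithmically in $n$. Equation (11) predicts equal elastic spin peaks at $(\pi,0)$ and $(0,\pi)$, each of weight $N^2/8$.

Our error bounds decrease slowly. At laboratory densities, these formulas should be read as leading-order predictions.

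## 4 Discussion and conclusion

The selection and the slow mode have a common two-body origin. Virtual scattering renormalizes the inverse intervalley coupling twice as strongly as the inverse intravalley coupling. The resulting difference $G_3$ fixes the magnetization energy, the slow velocity and one moment of inertia of the top.

The two theorems have different scopes. Theorem 1 holds in the thermodynamic limit, including at fixed filling, but it does not establish long-range order. Theorem 2 establishes the order and the spectrum, but at densities exponentially small in $N$, as in [7]. At fixed filling in infinite volume, passing from (6) to $v_3^2=nG_3$ still relies on the hydrodynamic relation between velocity, stiffness and susceptibility [15]. A spectral proof in that regime remains open.

## Appendix A. The lower bound on the energy

We prove (7). Choose

$$R=\lambda^{1/4},\quad\Lambda^2=R\nu,\quad\frac1{U'}=\frac1U+\lambda^{1/2},\quad\mu=\frac{nG_0}2,\quad\mu'=\frac{mnG_3}2.$$

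These obey $\Lambda\le1$, $\lambda_\Lambda\le\lambda+C\ln\lambda$, $nU'\le\lambda^{1/2}\nu$ and $\mu+|\mu'|\le\nu$. Replacing $U$ by $U'$ only lowers $H$. We use case (a) of the Lemma. The kinetic energy and the number of high particles satisfy $\nu\mathcal N_>\le\mathcal K_>/R$.

**Coherent states.** Let $P$ project onto the low modes, so that $P_{xx}\le C\Lambda^2$. Let $X(\varphi)$ be the normal-ordered operator $H_{U'}-\mu N-\mu'(N_\uparrow-N_\downarrow)$ with $b$ replaced by $\varphi+a$. Here $\varphi$ is a classical low field and $a$ contains the high modes.

For a state $\Psi$, put $\Psi_\varphi=\langle\varphi|\Psi\rangle$, where $|\varphi\rangle$ is a coherent state of the low modes, and write $\mathbb E[X]=\int d\varphi\,\langle\Psi_\varphi,X(\varphi)\Psi_\varphi\rangle$. This integral anti-normal orders the low modes [11]. It therefore exceeds the original expectation by

$$2\operatorname{tr}[(h-\mu)P]+3U'\sum_x\big(P_{xx}\langle n_x\rangle+P_{xx}^2\big)\le CL^2(\Lambda^4+nU'\Lambda^2).$$

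Hence

$$\langle H\rangle\ge\mu N+\mu'mN+\mathbb E[X]-CL^2\nu^2\lambda^{3/4}.\tag{A1}$$

Likewise $\mathbb E\|\varphi\|^2\le N+2\operatorname{tr}P\le CL^2$, and $\mathbb E\langle\varphi,h\varphi\rangle\ge\langle\mathcal K-\mathcal K_>\rangle$.

**Linearizing the interaction.** Write $\varphi=\varphi^0+r$, where $\varphi^0=P_0\varphi=z_1u_1+z_2u_2$ has cell-dependent $z$. In each cell define

$$\vartheta=\min(1,4n/s_0),\qquad\Phi=\vartheta\,T_0\,\varphi^0\otimes\varphi^0,\qquad F_\sigma=\sum_{\sigma'}\Phi_{\sigma\sigma'}\overline{\varphi^0_{\sigma'}}.$$

Then $\|\Phi\|_\infty\le C\nu$. Also, $F$ is a function of $z$ that vanishes at zero and has Lipschitz constant $C\nu$. Thus $\|F\|\le C\nu\|\varphi\|$ and $\|\nabla F\|\le C\nu\|\nabla\varphi\|$.

The interaction is $\frac{U'}2\sum(b_{x\sigma}b_{x\sigma'})^\dagger b_{x\sigma}b_{x\sigma'}$. Completing the square bounds it below by $\operatorname{Re}\langle\Phi,b\otimes b\rangle-\|\Phi\|^2/2U'$, where

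$$\langle\Phi,b\otimes b\rangle=\langle\Phi,\varphi^0\otimes\varphi^0\rangle+\big[2\langle F,r+a\rangle+\langle\Phi,r\otimes r+2r\otimes a\rangle\big]+\langle\Phi,a\otimes a\rangle.$$

**The bracket.** Let $h_>^{-1}$ be the inverse of $h$ on the high modes. We have $2\operatorname{Re}\langle F,a\rangle\ge-\mathcal K_>/R-R\langle F,h_>^{-1}F\rangle$. Treating the two bands separately gives

$$\langle F,h_>^{-1}F\rangle\le C\Lambda^{-4}\|\nabla F\|^2+C\|F\|^2.$$

The other terms are bounded by $2\|F\|\|r\|+C\nu(\|r\|^2+\mathcal N_>)$. By (2), the real part of the bracket is therefore at least

$$-\frac CR\big(\langle\varphi,h\varphi\rangle+\mathcal K_>\big)-CR\nu^2\|\varphi\|^2.\tag{A2}$$

The $\mu$ and $\mu'$ terms involving $r$ or $a$ obey the same bound.

**The pair term.** Label the high modes, including spin, by $i,l$. Let $\Phi_{il}$ be the components of $D^\dagger\Phi$, and put $\eta_{il}=\Phi_{il}/(\epsilon_i+\epsilon_l)$. The matrix $(\Phi_{il})$ has norm at most $\|\Phi\|_\infty$, so

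$$\|\epsilon^{1/2}\eta\|\le\|\Phi\|_\infty\int_0^\infty\|\epsilon^{1/2}e^{-s\epsilon}\|\,e^{-s\Lambda^2}ds\le C\nu/\Lambda.$$

For $\frac12\le\kappa\le1$, put $Y_i=a_i+\kappa^{-1}\sum_l\eta_{il}a_l^\dagger$. Expanding $\kappa\sum_i\epsilon_iY_i^\dagger Y_i\ge0$ gives

$$\kappa\mathcal K_>+\operatorname{Re}\langle\Phi,a\otimes a\rangle\ge-\frac1{2\kappa}\langle\Phi,\Pi\Phi\rangle-\frac{C\nu^2}{\Lambda^2}\mathcal N_>.$$

Take $\kappa=1-C'/R$, with $C'$ large enough that $\mathcal K_>/R$ remains after all the high-mode errors are absorbed. The Lemma gives

$$\frac{\|\Phi\|^2}{2U'}+\frac{\langle\Phi,\Pi\Phi\rangle}{2\kappa}\le\frac12\langle\Phi,T_0^{-1}\Phi\rangle+CL^2\nu^2\lambda^{3/4}.$$

**The remaining classical problem.** Let $\sigma(z)=\sum_\alpha(|z_{\alpha\uparrow}|^2-|z_{\alpha\downarrow}|^2)$. Collecting the bounds,

$$X\ge\sum_x\big[(2\vartheta-\vartheta^2)\mathcal E(z)-\mu s_0-\mu'\sigma(z)\big]+\tfrac12\langle\varphi,h\varphi\rangle+\nu\mathcal N_>-C\nu^2\big(R\|\varphi\|^2+L^2\lambda^{3/4}\big).$$

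The spin and valley density matrices of $z$ have the same eigenvalues, so $|\sigma(z)|\le|\mathbf s|$. If $s_0\le4n$, then (5) and $G_3\le G_1$ bound the square bracket below by $-\frac14n^2(G_0+G_3m^2)$. If $s_0>4n$, then $\vartheta\mathcal E\ge nG_0s_0\ge\nu s_0$, and the bracket is nonnegative.

The next two terms have expectation at least $cL^{-2}\langle\mathcal N_+\rangle$. Inserting these bounds into (A1) proves (7). ∎

**Local order.** Apply the same argument to a ground state, with $\mu'=0$, and keep the excess of the bracket over its minimum. Comparison with the upper bound gives, for large $L$,

$$\mathbb E\,\frac1{L^2}\sum_x\min\Big\{1,\frac{(s_0-n)^2+|\mathbf s|^2}{n^2}\Big\}\le C\lambda^{-1/4}.$$

The long-wavelength field is thus close to a coplanar configuration in all but a small fraction of the cells.

## Appendix B. Proof of Theorem 2

### B.1 Scales and elementary bounds

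The hypotheses give $G_3/G_0=U\lambda/(2+3U\lambda)\ge A^{-4}$. It follows that

$$G_j\asymp1/\lambda\asymp1/N,\qquad U\ge c/N,\qquad 4\pi\lambda=\ln L+O(\ln N).$$

In this appendix we multiply energies by $L^2$, multiply $D$ by $L$, and write $p=Lk$. This leaves $\Pi$ unchanged. Then $H=\mathcal K+\frac U2B^\dagger B$, where $B=\sqrt{N(N-1)}\,D$ annihilates a pair on one site. In first quantization, $D$ acts on particles 1 and 2.

We use case (b) of the Lemma with $\Lambda=N^{20}/L$, and put

$$T=(U^{-1}+\Pi)^{-1},\qquad\delta=N^{-1/40},\qquad\|\psi\|_1^2=\langle\psi,(1+\mathcal K)\psi\rangle.$$

Call a state *admissible* if all its particles are low and $\mathcal N_+,S\le\delta N$.

If particle $i\in\{1,2\}$ is low in a function $F$, Cauchy–Schwarz in its momentum gives

$$\|DF\|^2\le C\ln N\,\langle F,(1+h_i)F\rangle.\tag{B1}$$

Split $B=B_0+B_1+B_2$, where $B_r$ removes $r$ particles from outside the zero modes. Since $|u|=1$,

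$$\|B_0\|\le CN,\qquad\|B_1\psi\|^2\le CN\langle\mathcal N_+\rangle,\qquad\|B_2\psi\|^2\le C\ln N\,\langle\mathcal N_+\mathcal K\rangle.\tag{B2}$$

The last bound uses (B1) and requires all particles to be low. We also have $\mathcal N_+\le C\mathcal K$.

On states with all particles low, we may replace the kinetic energy by $p^2$ and $w_{k\alpha}$ by $u_\alpha$. The errors have norm at most $N^C/L\le e^{-cN}$, and we omit them. Then $B\psi$ takes values in the range of $\Gamma$.

By (3) and $U\le A$, the Schur complement of $U^{-1}+\Pi(q)$ on this range is $T_0^{-1}+O(\ln N)$. Therefore, between such states,

$$T=T_0+O(N^{-2}\ln N),\qquad\|T_0\|\le C/N.\tag{B3}$$

### B.2 Canonical bosons in the rotating frame

Represent the four zero-mode operators $a^\dagger_{\alpha\sigma}$ as multiplication by the entries of a $2\times2$ matrix $Z$, acting on polynomials with the Gaussian norm. Under $U(2)\times U(2)$, the polynomials decompose into inequivalent irreducible blocks generated by

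$$Z_{11}^{l_1-l_2}(\det Z)^{l_2},\qquad l_1\ge l_2\ge0.$$

Such a block has $l_1+l_2$ particles and spin $(l_1-l_2)/2$. Restriction to unitary matrices $Z=W$ maps it onto a Peter–Weyl block of $L^2(U(2))$.

By Schur's lemma, the squared Gaussian norm on a block is a multiple of the squared Haar norm. The multiple is $(l_1+1)!\,l_2!$, a special case of [16]. Indeed, in the QR decomposition $Z_{11}=r_1W_{11}$ and $\det Z=r_1r_2\det W$. Here $W,r_1,r_2$ are independent, and $r_1^2,r_2^2$ are Gamma variables of shapes 2 and 1.

Rescaling the blocks gives an isometric embedding into $L^2(U(2))$, under which

$$a^\dagger_{\alpha\sigma}=W^{(1)}_{\alpha\sigma}\sqrt{l_1+2}+W^{(2)}_{\alpha\sigma}\sqrt{l_2+1}.$$

Here $W^{(i)}_{\alpha\sigma}$ is the part of multiplication by $W_{\alpha\sigma}$ that raises $l_i$, and it has norm at most one. On admissible states $l_i=N/2+O(\delta N)$, so

$$a^\dagger_{\alpha\sigma}=\sqrt{N/2}\,\big(W_{\alpha\sigma}+O(\delta)\big),\tag{B4}$$

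and similarly for the adjoint. The error commutes with the operators of all other modes.

Let $\mathcal F_+$ be the Fock space of the low modes with $p\ne0$. On the subspace of $L^2(U(2))\otimes\mathcal F_+$ where $l_1+l_2+\mathcal N_+=N$, define

$$c_{pj}=\frac1{\sqrt2}\sum_{\alpha\beta\sigma}W_{\alpha\sigma}(\tau_j)_{\alpha\beta}\,a_{p\beta\sigma}.$$

Because $W$ is unitary with commuting entries, these operators obey the canonical commutation relations exactly. They are spin singlets, their number operator is $\mathcal N_+$, and $\mathcal K=\sum p^2c^\dagger_{pj}c_{pj}$.

Their common vacuum space, where $l_1+l_2=N$, is $\mathcal H_{\rm top}$. The whole subspace is therefore $\mathcal H_{\rm top}\otimes\mathcal F(c)$. Its vectors with $\mathcal N_+,S\le\delta N$ have $l_2\ge0$, so they are exactly the admissible physical states.

The total valley isospin $\mathbf I$ acts as $\mathbf J$ on the vacuum space. It fixes $c_{p0}$ and rotates $(c_{p1},c_{p2},c_{p3})$ as a vector. Hence $\mathbf I=\mathbf J+O(\mathcal N_+)$.

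### B.3 The low-momentum Hamiltonian

Put $\varepsilon=\sqrt{\delta\ln N}$. We claim that there is a constant $E_*=\frac14N^2G_0+O(\ln N)$ such that, for admissible $\psi$,

$$\langle\psi,\mathcal K\psi\rangle+\tfrac12\langle B\psi,TB\psi\rangle=\langle\psi,(E_*+H_{\rm eff})\psi\rangle+O(\varepsilon)\|\psi\|_1^2.\tag{B5}$$

From now on $H_{\rm eff}$ contains only low modes, which does not change its low-lying spectrum.

First consider $T-T_0$. By (B2) and (B3), its terms containing $B_1$ or $B_2$ are $O(N^{-1/2}\ln N)\|\psi\|_1^2$. In the remaining term, insert (B4). The spin sums remove $W$ by unitarity and leave a constant of size $O(\ln N)$, with error $O(\delta\ln N)$.

By (5), the $T_0$ term is

$$\frac14\sum_{j,q}G_j:\hat s_j(-q)\hat s_j(q):\,,\qquad\hat s_j(q)=\sum_{p,\sigma}a^\dagger_{p\sigma}\tau_ja_{p+q,\sigma}.$$

We separate it into three parts.

1. Terms with three or four nonzero-mode operators are bounded by $CN^{-1}(\|B_1\psi\|\|B_2\psi\|+\|B_2\psi\|^2)\le C\varepsilon\|\psi\|_1^2$.

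2. The other terms with $q=0$ equal $\frac14\sum_jG_j[\hat s_j(0)^2-N]+O(\mathcal N_+^2/N)$. Here $\hat s_0(0)=N$, and $\hat s_j(0)=2I_j$ for $j\ge1$. They give a constant plus $\sum_{j\ge1}G_jJ_j^2+O(\delta\mathcal N_+)$.

3. In the other terms with $q\ne0$, (B4) replaces $\hat s_j(q)$ by $\sqrt N(c_{qj}+c^\dagger_{-qj})$. The number-conserving error is $O(\delta\mathcal N_+)$. Cauchy–Schwarz with $\sum p^{-2}\le C\ln N$ bounds the pair error by $C\delta\sqrt{\ln N}\,\|(1+\mathcal N_+)^{1/2}\psi\|\,\|\psi\|_1$.

Apart from the constant and the top, we are left with

$$\sum_{p\ne0,\,j}\Big[\Big(p^2+\frac{NG_j}2\Big)c^\dagger_{pj}c_{pj}+\frac{NG_j}4\big(c_{pj}c_{-pj}+\text{h.c.}\big)\Big].$$

A Bogoliubov transformation to operators $d_{pj}$ gives the frequencies $\sqrt{p^4+NG_jp^2}$ and a vacuum energy $O(\ln N)$. This proves (B5).

The off-diagonal coefficients of this transformation are $O(p^{-2})$. Therefore

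$$\mathcal K\le C(H_{\rm eff}+\ln N),\qquad H_{\rm eff}\le C(\mathcal K+\ln N+S^2/N).\tag{B6}$$

### B.4 Eliminating the high momenta

Write $\Psi=\psi+\zeta$, where $\psi$ is admissible and $\zeta$ has at least one high particle. Let $\mathcal K_{\rm sp}$ be the kinetic energy of the spectator particles $3,\dots,N$. Let $\chi$ project onto $\mathcal K_{\rm sp}\le N^4$. Define

$$\phi=\chi TD\psi,\qquad\xi_{12}=\mathcal GD^\dagger\phi,\qquad\xi=\sum_{i<j}\xi_{ij},$$

where $\xi_{ij}$ is obtained from $\xi_{12}$ by permuting particles. The vector $\xi$ is symmetric and has at least one high particle.

From $\|T\|\le A$, (B1) and (3), we get $\|\phi\|\le C\sqrt{\ln N}\|\psi\|_1$ and $\|\xi_{12}\|\le CN^{-20}\|\phi\|$. If $\{i,j\}\ne\{1,2\}$, then particle 1 or 2 is a spectator in $\xi_{ij}$, so (B1) applies to it. Thus

$$\|\mathcal K_{\rm sp}\xi_{12}\|+\|D\xi_{ij}\|\le CN^{-15}\|\psi\|_1,\qquad D\xi_{12}=\Pi\phi.\tag{B7}$$

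The vector $(h_1+h_2)\xi_{12}$ is the part of $D^\dagger\phi$ with at least one high particle. By symmetry and (B7),

$$\langle\mathcal K\xi,\zeta\rangle\simeq\tbinom N2\langle\phi,D\zeta\rangle,\qquad\langle\xi,\mathcal K\xi\rangle\simeq\tbinom N2\langle\phi,\Pi\phi\rangle,$$

with errors $O(N^{-10})(\|\psi\|_1^2+\|\zeta\|^2)$. We combine these relations with $\langle\phi,D\psi\rangle=\langle\phi,T^{-1}\phi\rangle$ and the identity

$$U\|D\Psi\|^2=U^{-1}\|UD\Psi-\phi\|^2+2\operatorname{Re}\langle\phi,D\Psi\rangle-U^{-1}\|\phi\|^2.$$

Up to the same errors, the result is

$$\langle\Psi,H\Psi\rangle\simeq\langle\psi,\mathcal K\psi\rangle+\tfrac12\langle B\psi,\chi TB\psi\rangle+\mathcal Q,$$

$$\mathcal Q=\|\mathcal K^{1/2}(\zeta+\xi)\|^2+\tbinom N2U^{-1}\|UD\Psi-\phi\|^2\ge0.$$

Removing $\chi$ costs at most $CN^{-1}\|(1-\chi)B\psi\|^2$. The $B_0$ and $B_1$ contributions involve only the part of $\psi$ with $\mathcal K>N^4$, and are $O(N^{-3})\|\psi\|_1^2$. The $B_2$ contribution is $O(\varepsilon^2)\|\psi\|_1^2$.

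Put $\varepsilon'=N^{-1/100}$, so that $\varepsilon\ln N\le C\varepsilon'$. Equations (B5) and (B6) now give

$$\langle\Psi,H\Psi\rangle=\langle\psi,(E_*+H_{\rm eff})\psi\rangle+\mathcal Q+O(\varepsilon')\big(\|\Psi\|^2+\langle\psi,H_{\rm eff}\psi\rangle\big).\tag{B8}$$

### B.5 Comparing the eigenvalues

All maps below are linear and commute with translations and spin rotations. We may therefore work in one sector, with $S^z=S$.

**Upper bound.** Suppose $E_i^{\rm eff}\le A+1$. Let $\Theta$ be a unit vector in the span of the first $i$ eigenvectors of $H_{\rm eff}$. It has $S\le C\sqrt N$ and boundedly many quasiparticles, all of bounded momentum.

In Wick's theorem, the contraction of $c^\dagger_{pj}$ with $c_{pj}$ is $O(p^{-4})$. Any other contraction in the expressions below involving one of these two operators is $O(p^{-2})$. The contraction of two fields at the same point is $O(\ln N)$. Hence

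$$\langle\Theta,(1+\mathcal N_+)(1+\mathcal K)\Theta\rangle\le C\ln N,\qquad\|\mathcal K^{1/2}B_2\Theta\|^2\le C\ln^3N.\tag{B9}$$

For the second bound, note that $B_2^\dagger\mathcal KB_2$ is spin invariant, so it can be written in terms of the $c_{pj}$ alone.

The state $\psi=\mathbf 1(\mathcal N_+\le\delta N)\Theta$ is admissible. By (B6) and (B9), this truncation changes the norm and the expectation of $H_{\rm eff}$ by $O(\varepsilon')$. The bounds (B9) also hold for $\psi$, because the operators involved commute with $\mathcal N_+$.

Take $\Psi=\psi-\xi$. The first square in $\mathcal Q$ vanishes. In the second,

$$D\Psi-\phi/U=(1-\chi)D\psi-\sum_{\{i,j\}\ne\{1,2\}}D\xi_{ij}.$$

The sum is controlled by (B7). Also $\|\mathcal K^{1/2}(B_0+B_1)\psi\|\le CN\|\psi\|_1$, so

$$\|(1-\chi)B\psi\|^2\le N^{-4}\|\mathcal K^{1/2}B\psi\|^2\le CN^{-2}\ln^3N.$$

Thus $\mathcal Q\le C/N$. Since $\|\Psi\|\ge\|\psi\|$ and $E_*>0$, (B8) and the min–max principle give

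$$E_{\rm GS}+E_i\le E_*+E_i^{\rm eff}+C\varepsilon'.\tag{B10}$$

The lowest eigenvalue of $H_{\rm eff}$ is $O(1/N)$, so in particular $E_{\rm GS}\le E_*+C\varepsilon'$.

**Lower bound.** Suppose $E_i\le A+1$. Let $\Psi$ be a unit vector in the span of the first $i$ eigenvectors of $H$. Equations (7) and (B10) give

$$\langle\mathcal N_+\rangle+S^2/N\le CN^{3/4}.\tag{B11}$$

In particular $S\le\delta N$. Also $\|B\Psi\|^2\le2\langle H\rangle/U\le CN^2$, so each $\|B_r\Psi\|$ is at most $CN$.

Choose smooth functions $f_1,f_2$ of $\mathcal N_+/\delta N$ with $f_1^2+f_2^2=1$, such that $f_1=1$ below $1/2$ and $f_1=0$ above 1. Then

$$H=\sum_af_aHf_a+\tfrac12\sum_a[f_a,[f_a,H]].$$

Only the terms $B_r^\dagger B_{r'}$ with $r\ne r'$ enter the double commutators. Each contains a factor $B_0$ or $B_1$, of norm at most $CN$. This factor acts on the part of $\Psi$ with $\mathcal N_+\ge\delta N/2-2$. By (B11), the localization error is at most

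$$C(\delta N)^{-2}N^2\big(N^{3/4}/\delta N\big)^{1/2}=CN^{-1/16}.$$

Since $H\ge E_{\rm GS}$, it follows that

$$\langle f_1\Psi,(H-E_{\rm GS})f_1\Psi\rangle\le E_i+C\varepsilon'.$$

Write $f_1\Psi=\psi+\zeta$ as in B.4. The kinetic energy bounds $\|\zeta\|^2$ by $CN^{-39}$, and (B11) gives $\|\psi\|^2=1-O(\varepsilon')$. Applying (B8) to $f_1\Psi$ and dropping $\mathcal Q$, we obtain

$$(E_*-E_{\rm GS})\|\psi\|^2+(1-C\varepsilon')\langle\psi,H_{\rm eff}\psi\rangle\le E_i+C\varepsilon'.$$

For a ground state this gives $E_*\le E_{\rm GS}+C\varepsilon'$. Hence $|E_*-E_{\rm GS}|\le C\varepsilon'$.

For general $i$, the map $\Psi\mapsto\psi$ is injective and nearly isometric. The min–max principle gives $E_i^{\rm eff}\le E_i+C\varepsilon'$. Together with (B10), this proves (10).

**Spin order.** By (B11), a low-energy state differs in norm by $O(\varepsilon')$ from its part with $\mathcal N_+\le\delta N$. On that part, the terms of $\mathbf M_a$ containing nonzero modes are $O(\sqrt\delta)$.

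In the remaining terms we use (B4). The matrix $\langle u_\alpha,(-1)^{x_a}u_\beta\rangle$ has zero diagonal, and $\langle u_2,(-1)^{x_a}u_1\rangle=(1\pm i)/2$ for $a=1,2$. Up to $O(\sqrt\delta)$, the operators $\mathbf M_{1,2}$ are therefore the vectors $\frac14(1,\mp1,0)$, both rotated by the same spin rotation determined by $W$. Their scalar products are $\delta_{ab}/8$, which proves (11). ∎

## References

[1] J. G. Rau, P. A. McClarty and R. Moessner, *Pseudo-Goldstone gaps and order-by-quantum-disorder in frustrated magnets*, arXiv:1805.00947.

[2] F. Sun and J. Ye, *Slow-Goldstone mode generated by order from quantum disorder and its experimental detection*, arXiv:1711.06304.

[3] F. Sun and J. Ye, *Nonperturbative quantum field theory for pseudo-Goldstone modes, slow-Goldstone modes, and their quantum chaos*, arXiv:2508.14491.

[4] X. Li, S. S. Natu, A. Paramekanti and S. Das Sarma, *Chiral spin superfluidity and spontaneous spin Hall effect of interacting bosons*, arXiv:1405.6715.

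[5] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103** (2001) 509.

[6] N. Mokrzański, M. Napiórkowski and J. Wojtkiewicz, *Ground state energy of the dilute Bose-Hubbard gas on Bravais lattices*, arXiv:2602.16566.

[7] C. Caraci, S. Cenatiempo and B. Schlein, *The excitation spectrum of two dimensional Bose gases in the Gross-Pitaevskii regime*, arXiv:2205.12218.

[8] P. T. Nam and R. Seiringer, *Collective excitations of Bose gases in the mean-field regime*, arXiv:1402.1153.

[9] M. Schick, Phys. Rev. A **3** (1971) 1067.

[10] O. A. Starykh, W. Jin and A. V. Chubukov, *Phases of triangular lattice antiferromagnet near saturation*, arXiv:1404.1046.

[11] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. **94** (2005) 080401.

[12] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68** (2015) 413.

[13] M. Brooks, *Diagonalizing Bose gases in the Gross-Pitaevskii regime and beyond*, arXiv:2310.11347.

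[14] B. Bernu, C. Lhuillier and L. Pierre, Phys. Rev. Lett. **69** (1992) 2590.

[15] B. I. Halperin and W. M. Saslow, Phys. Rev. B **16** (1977) 2154.

[16] J. Faraut and A. Korányi, J. Funct. Anal. **88** (1990) 64.
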